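\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{dsfont}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathds{E}}
\newcommand{\bP}{\mathds{P}}
\newcommand{\fT}{\mathfrak{T}}

\begin{document}
\title[On the tail of the exit time]{On the Tail of the Exit Time of Some Semi-Markov Processes: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short and self-contained proof of the theorem of Ascione, Pirozzi and Toaldo on the survival function of the exit time of a Markov process time-changed by an inverse subordinator. The whole range of indices is covered by one argument. No Tauberian, approximation or continuity theorem is invoked, and from the theory of regular variation we use only the definition. These tools are replaced by the binomial formula and by an elementary inequality for the powers of a number in $[0,1]$.
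\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with the time needed by a time-changed Markov process to leave an open set. Take a Markov process $M$ and an independent, strictly increasing subordinator with Laplace exponent $f$ and inverse $L$. Write $T$ and $\fT$ for the exit times of $M$ and of $M\circ L$, and put $g(s)=\E^x[1-e^{-sT}]$. Motivated by the heavy-tailed intervals between the spikes of a neuron, Ascione, Pirozzi and Toaldo \cite[Theorem 2.2.2]{APT} proved that
\[
\bP^x(\fT>t)\sim \frac{g(f(1/t))}{\Gamma(1-\alpha\beta)}\qquad\text{as } t\to+\infty,
\]
whenever $f$ and $g$ vary regularly at zero with indices $\alpha\in[0,1)$ and $\beta\in[0,1]$. Related first passage problems, for a L\'evy process $M$, are treated in \cite{CLP} by Wiener--Hopf and Mellin methods. Our purpose is to prove the theorem of \cite{APT} from first principles.

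The original proof computes the Laplace transform of the survival function by means of the density of $L(t)$. It then applies three general results: the composition rule for regularly varying functions, Karamata's Tauberian theorem and the monotone density theorem (see \cite[Sections 1.5 and 1.7]{BGT}). The shortest variant we know obtains the transform by conditioning on $T$, as is done in the proof of \cite[Theorem 2.5.1]{APT}, and quotes the Tauberian theorem for tails \cite[Corollary 8.1.7]{BGT}. That corollary, however, contains the whole difficulty, and it is itself deduced from Karamata's theorem and the monotone density theorem. Karamata's theorem rests in turn either on the Weierstrass approximation theorem \cite{Kar30,Kar31} or on the continuity theorem for Laplace transforms \cite[Section XIII.5]{Feller}.

Here this chain of results is replaced by the inequality
\begin{equation}\label{eq:key}
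q^n\,1_{\{z>q\}}\;\le\; z^n\;\le\; 1_{\{z>q\}}+q^{n-1}z,
\qquad z\in[0,1],\quad q\in(0,1),\quad n\ge1,
\end{equation}
which is evident in each of the two cases $z>q$ and $z\le q$. Applied to $z=1-e^{-\lambda \fT}$, it compares the survival function directly with finitely many values of the Laplace transform, so that nothing has to be integrated and then differentiated. The comparison shows that the normalized tail has a limit which depends only on $\alpha\beta$. The constant can therefore be read off from a single example.

The closest earlier argument is Karamata's \cite{Kar30}, and the idea of testing against polynomials in an exponential is his. Explicit approximations of a step function are also classical. Izumi \cite{Izumi} uses one to prove Littlewood's Tauberian theorem. Our kernel $(1-e^{-y})^n$ is a close relative of the kernel $\exp(-ne^{-y})$ in Phragm\'en's inversion formula \cite{Phr}, and of the polynomials in Kuhn's proof of the Weierstrass theorem \cite{Kuhn}. The statement of Lemma \ref{lem:tail} below is the classical one mentioned above. Our contribution is its proof through \eqref{eq:key}, which to the best of our knowledge is new.

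\section{The exit time and its tail}
In this section we fix the setting, which is that of \cite{APT}, and then give the proof.

\subsection{The time-changed process and standing assumptions}
Let $M=\{M(y),\ y\ge0\}$ be a Markov process with laws $\bP^x$, and let $\sigma$ be a driftless subordinator, independent of $M$, with L\'evy measure $\nu$ of infinite mass. Thus
\begin{equation}\label{eq:exponent}
\E^x[e^{-\lambda\sigma(y)}]=e^{-yf(\lambda)},\qquad
f(\lambda)=\int_0^{+\infty}(1-e^{-\lambda s})\,\nu(ds).
\end{equation}
The function $f$ is positive on $(0,+\infty)$ and $f(0+)=0$. The paths of $\sigma$ are right-continuous and increase strictly from $0$ to $+\infty$. Put
\[
L(t)=\inf\{y\ge0:\ \sigma(y)>t\},\qquad X^f(t)=M(L(t)).
\]
For an open set $S$ consider the random times
\[
T=\inf\{y\ge0:\ M(y)\notin S\},\qquad
\fT=\inf\{t\ge0:\ X^f(t)\notin S\}.
\]
They may be infinite. We agree that $\sigma(0-)=0$, $\sigma(\infty-)=\sigma(\infty)=\infty$ and $e^{-\infty}=0$. As in \cite{APT}, the starting point $x\in S$ satisfies $\bP^x(T>0)>0$, so that
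\[
g(s):=\E^x[1-e^{-sT}],\qquad s>0,
\]
is positive and non-decreasing. A positive function $h$ \textit{varies regularly at zero with index} $\rho$ if $h(c\lambda)/h(\lambda)\to c^\rho$ as $\lambda\to0^+$ for every $c>0$. Regular variation at infinity is defined by the same limit as $\lambda\to+\infty$.

\subsection{Behaviour of the tail at infinity}
We begin with a lemma on a single random variable.

\begin{lem}\label{lem:tail}
Let $Y$ be a random variable in $[0,+\infty]$ with $\bP(Y>0)>0$. If $h(\lambda):=\E[1-e^{-\lambda Y}]$ varies regularly at zero with index $\rho\in[0,1)$, then
\[
R(t):=\frac{\bP(Y>t)}{h(1/t)}\longrightarrow\frac{1}{\Gamma(1-\rho)}
\qquad\text{as } t\to+\infty.
\]
\end{lem}

\begin{proof}
Fix $n\ge2$ and $c>0$. Apply \eqref{eq:key} with $z=1-e^{-cY/t}$ and $q=1-e^{-c}$, so that $z>q$ if and only if $Y>t$. By the binomial formula,
$z^n=\sum_{k=1}^n(-1)^{k-1}\binom nk(1-e^{-kcY/t})$.
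Taking expectations, we get
\[
q^n\,\bP(Y>t)\;\le\;\sum_{k=1}^n(-1)^{k-1}\binom nk h(kc/t)\;\le\;\bP(Y>t)+q^{n-1}h(c/t).
\]
Divide by $h(1/t)$ and let $t\to+\infty$. If $\underline R\le\overline R$ denote the lower and upper limits of $R(t)$, the result is
\begin{equation}\label{eq:sandwich}
q^n\,\overline R\;\le\;c^\rho a_n\;\le\;\underline R+c^\rho q^{n-1},
\qquad\text{where } a_n:=\sum_{k=1}^n(-1)^{k-1}\binom nk k^\rho .
\end{equation}
Now choose $c=\theta\log n$, that is $q=1-n^{-\theta}$, and let $n\to+\infty$. For $\theta>1$ we have $q^n\ge1-n^{1-\theta}\to1$. For $0<\theta<1$ we have $c^\rho q^{n-1}\le(\log n)^\rho e^{-(n-1)n^{-\theta}}\to0$. Letting then $\theta\downarrow1$ in the first inequality of \eqref{eq:sandwich}, and $\theta\uparrow1$ in the second, we find
\[
\overline R\;\le\;\liminf_{n\to+\infty}\,(\log n)^\rho a_n\;\le\;\limsup_{n\to+\infty}\,(\log n)^\rho a_n\;\le\;\underline R .
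\]
Hence $R(t)$ converges to $\lim_n(\log n)^\rho a_n$, which depends on $\rho$ alone.

It remains to compute the limit for one variable $Y$. Take $\bP(Y>t)=(1+t)^{-\rho}$, which means $Y=+\infty$ when $\rho=0$. By Fubini's theorem and monotone convergence,
\[
h(1/t)=\int_0^{+\infty}e^{-u}\,\bP(Y>tu)\,du
=t^{-\rho}\int_0^{+\infty}\frac{e^{-u}\,du}{(u+1/t)^{\rho}}
\sim\Gamma(1-\rho)\,t^{-\rho}.
\]
So this $Y$ satisfies the hypothesis, and for it $R(t)\to1/\Gamma(1-\rho)$.
\end{proof}

We can now prove the theorem of Ascione, Pirozzi and Toaldo.

\begin{thm}\label{thm:main}
Suppose that $f$ and $g$ vary regularly at zero, with indices $\alpha\in[0,1)$ and $\beta\in[0,1]$ respectively. Then, as $t\to+\infty$,
\begin{equation}\label{eq:main}
\bP^x(\fT>t)\sim\frac{1}{\Gamma(1-\alpha\beta)}\,g\!\left(f\!\left(\frac1t\right)\right).
\end{equation}
In particular, $t\mapsto\bP^x(\fT>t)$ varies regularly at infinity with index $-\alpha\beta$.
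\end{thm}

\begin{proof}
If $t<\sigma(T-)$, then $L(t)<T$ and so $X^f(t)\in S$. If $M(y)\notin S$, then $X^f(\sigma(y))=M(y)\notin S$, because $\sigma$ is strictly increasing. Taking the infimum over such $y$ and using the right-continuity of $\sigma$, we obtain
\[
\sigma(T-)\le\fT\le\sigma(T).
\]
The right-hand side of the first identity in \eqref{eq:exponent} is continuous in $y$, so $\sigma(y-)$ and $\sigma(y)$ both have Laplace transform $e^{-yf(\lambda)}$. Conditioning on $T$, which is independent of $\sigma$, shows that both bounds have Laplace transform $\E^x[e^{-Tf(\lambda)}]$. Therefore
\[
h(\lambda):=\E^x[1-e^{-\lambda\fT}]=g(f(\lambda))>0.
\]

Fix $c>0$ and $0<u<c^\alpha<v$. For small $\lambda$ we have $uf(\lambda)\le f(c\lambda)\le vf(\lambda)$, and since $g$ is non-decreasing,
\[
\frac{g(uf(\lambda))}{g(f(\lambda))}\le\frac{h(c\lambda)}{h(\lambda)}\le\frac{g(vf(\lambda))}{g(f(\lambda))}.
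\]
As $f(0+)=0$, the outer terms tend to $u^\beta$ and $v^\beta$ when $\lambda\to0^+$. Letting $u,v\to c^\alpha$, we see that $h$ varies regularly at zero with index $\alpha\beta\in[0,1)$. Lemma \ref{lem:tail} with $Y=\fT$ gives \eqref{eq:main}, and the last assertion follows from the regular variation of $h$.
\end{proof}

The form used for neuronal models, \cite[Corollary 2.2.3]{APT}, follows as it does there.

\begin{cor}
If $C:=\E^x[T]$ is finite and $f$ varies regularly at zero with index $\alpha\in[0,1)$, then $\bP^x(\fT>t)\sim Cf(1/t)/\Gamma(1-\alpha)$ as $t\to+\infty$.
\end{cor}

\begin{proof}
Since $0\le(1-e^{-sT})/s\le T$, dominated convergence gives $g(s)/s\to C>0$ as $s\to0^+$. Thus Theorem \ref{thm:main} applies with $\beta=1$.
\end{proof}

\begin{rmk}
The choice of $c$ in Lemma \ref{lem:tail} has a probabilistic meaning. The expectation $\E[(1-e^{-cY/t})^n]$ is the probability that $Y$ outlasts $n$ independent exponential clocks of rate $c/t$. For large $n$ the last of these rings near $t(\log n)/c$, that is, slightly before or slightly after $t$ according as $\theta$ is slightly above or below $1$. The proof also yields $a_n\sim(\log n)^{-\rho}/\Gamma(1-\rho)$, an estimate of the kind obtained by contour integration in \cite{FS}.
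\end{rmk}

\begin{rmk}
The same proof covers $\alpha=1$. If $\beta<1$, nothing changes. If $\alpha=\beta=1$, then \eqref{eq:sandwich} still holds with $\rho=1$, and $a_2=0$ gives $\bP^x(\fT>t)=o(g(f(1/t)))$.
\end{rmk}

\end{document}
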